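\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Coordinate Approximation of Linear Operators]
      {Coordinate Approximation of Linear Operators: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of R.~Vershynin, for a norm one operator $u$ in $l_2$
one can approximate $uu^*$ by $u \D u^*$, where $\D$ is a random
diagonal operator of small rank. The error depends only on this rank
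and on the Hilbert-Schmidt norm of $u$.
We give a short proof which needs only the spectral theorem and
calculus. It switches one coordinate on and off, and reads the resulting
trace inequality in a basis of eigenvectors.
Symmetrization, the non-commutative Khinchine inequality,
the Golden-Thompson inequality and Lieb's concavity theorem are not used.
The same computation gives the tail estimate for the error and
the bound on the norm of a random coordinate restriction of $u$.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert-Schmidt operator $u$ in $l_2$ is always close to an operator
of small rank, obtained by discarding its small s-numbers.
This truncation ignores the coordinate basis $(e_j)$.
In terms of that basis,
$$
uu^* = \sum_j ue_j \otimes ue_j,
$$
where $y \otimes y$ denotes the operator $z \mapsto \ip{z}{y} y$.
How much is lost if only $n$ terms of this sum may be kept,
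with weights of our choice?

R.~Vershynin answered this question in \cite{V}, Theorems 1.2 and 3.1.
Our purpose is to give a simple proof of his result, which we state
with an explicit constant.

\begin{theorem}                                    \label{main}
  Suppose an operator $u$ in $l_2$ or in $l_2^N$ satisfies
  $\|u\| = 1$ and $h = \|u\|_\HS^2 < \infty$.
  For every integer $n > 1$, some diagonal operator $\D$
  of rank at most $n$ satisfies
  \begin{equation}                                 \label{appr}
    \| u (\D - \id) u^* \|
    \le \sqrt{12 \log n} \cdot \sqrt{\frac{h}{n}}.
  \end{equation}
\end{theorem}

The operator $\D$ is chosen at random, in the same way as in \cite{V}.
Given $K > 0$, put $p_j = \min(1, K \|ue_j\|^2)$.
Let $\delta_j$ be independent selectors, i.e.\ $\{0,1\}$-valued
random variables, with $\E \delta_j = p_j$.
The diagonal operator $\D_K$ has the entries
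\begin{equation}                                   \label{delta}
  \D_K(j) = \delta_j / p_j
  \qquad (\D_K(j) = 0 \text{ if } ue_j = 0).
\end{equation}
We also prove the probabilistic form of the theorem,
which is Proposition 3.3 of \cite{V}.

\begin{proposition}                                \label{tail}
  With $u$, $h$ and $n$ as in Theorem \ref{main}, put $K = n/h$ and
  $\e = \sqrt{18 \log n} \cdot \sqrt{h/n}$. Then
  $$
  \Prob \big\{ \| u (\D_K - \id) u^* \| > t \big\}
  \le 3 \exp ( - t^2 / \e^2 )
  \qquad \text{for $0 < t < 1$.}
  $$
\end{proposition}

Several routes to such estimates are known.
The proof in \cite{V} follows M.~Rudelson \cite{R}; see also \cite{RV}.
It symmetrizes the sum, applies the non-commutative Khinchine inequality
in the span of the selected vectors, and solves the resulting quadratic
inequality for the expected error. The tail estimate requires doing
this for all moments.
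R.~Oliveira \cite{O}, building on the work of R.~Ahlswede and
A.~Winter \cite{AW}, based the middle step on the Golden-Thompson
inequality. Elementary proofs of that step were found by L.~Mackey,
M.~Jordan, R.~Chen, B.~Farrell and J.~Tropp \cite{MJCFT}
and by J.~Tropp \cite{T16}. Their bounds contain the dimension
of the space, which must then be removed by a further argument.

A second route goes through the dimension free Bernstein inequalities
of D.~Hsu, S.~Kakade and T.~Zhang \cite{HKZ} and S.~Minsker \cite{Mi};
see also \cite{T15}, Chapter 7, and \cite{MR}.
The deduction is short \cite{H}, but these inequalities rest on
Lieb's concavity theorem. The recent greedy construction of
G.~Ivanov \cite{I} for decompositions of the identity also needs
either Lieb's theorem or the Golden-Thompson inequality.

Finally, M.~Cohen, J.~Nelson and D.~Woodruff \cite{CNW} removed the
logarithm from \eqref{appr} by adapting the iterative two-barrier
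argument of J.~Batson, D.~Spielman and N.~Srivastava \cite{BSS}.
We do not recover this improvement. It concerns a different operator
$\D$, and under independent sampling a logarithm is unavoidable
(cf.\ \cite{RV}, Remark 3.4).

Our proof consists of one inequality for the error
$X = u(\D_K - \id)u^*$. In finite dimensions it reads
\begin{equation}                                   \label{i:key}
  \E \tr \big( X \sinh \theta X \big)
  \le (e^{\theta/K} - 1) \, \E \tr \big( uu^* \cosh \theta X \big),
  \qquad \theta > 0.
\end{equation}
It is obtained by comparing the two values of a single selector.
We use it for one value of $\theta$. Written in a basis of eigenvectors
of $X$, it bounds the tail of $\|X\|$ directly, with $\tr uu^* = h$
in place of the dimension.
There is no symmetrization, no induction on the summands,
and no computation of moments.

The idea of estimating $\E X e^{\theta X}$ by changing one coordinate
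comes from Stein's method, as used by S.~Chatterjee \cite{Ch}.
Its matrix version \cite{MJCFT} is the closest earlier work.
For scalars, the comparison behind \eqref{i:key} is the size bias
argument of S.~Ghosh and L.~Goldstein \cite{GG}; see also \cite{AB}.
Section \ref{remarks} explains what is done differently here.
We claim novelty only for the proof, and not for the estimates.

The argument also yields the other probabilistic result of \cite{V},
on the norm of $u$ on a random coordinate subspace;
see Section \ref{suppressions}.
The restricted invertibility theorem, which \cite{V} quotes from another
paper and applies to harmonic density, is a separate matter
and is not treated here.

\section{Random Sums of Rank One Operators}

\subsection{Result}

All our statements are special cases of the following estimate.

\begin{theorem}                                    \label{core}
  Let $(y_j)$ be a finite or infinite sequence in a Hilbert space,
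  and let $\delta_j$ be independent selectors with $\E \delta_j = p_j$.
  Put
  $$
  A = \sum_j p_j \, y_j \otimes y_j, \qquad
  X = \sum_j (\delta_j - p_j) \, y_j \otimes y_j.
  $$
  Assume that $\|A\| \le 1$, $\tr A \le h$ and $\|y_j\|^2 \le 1/K$
  for all $j$, where $h \ge 1$ and $K > 0$. Then for every $t > 0$
  \begin{equation}                                 \label{bennett}
    \Prob \{ \|X\| > t \} \le 3h \, (1 + t/2)^{-Kt/2}.
  \end{equation}
\end{theorem}

Non-commutativity enters only through the next lemma.

\begin{lemma}                                      \label{rankone}
  For a self-adjoint operator $Z$ in a finite dimensional Hilbert space,
  a vector $y$ and a number $\tau \ge 0$,
  $$
  \ip{e^{Z + \tau y \otimes y} y}{y}
  \le e^{\tau \|y\|^2} \ip{e^Z y}{y}.
  $$
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{rankone}]
Rescaling $y$ and $\tau$, we may assume that $\|y\| = 1$.
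Put $H = Z + \tau y \otimes y$ and $\varphi(\tau) = \ip{e^H y}{y}$.
Integrating the derivative of $s \mapsto e^{sG} e^{(1-s)H}$
gives Duhamel's formula
$e^G - e^H = \int_0^1 e^{sG} (G - H) e^{(1-s)H} \, ds$. Hence
$$
\varphi'(\tau) = \int_0^1 \ip{e^{sH} y}{y} \ip{e^{(1-s)H} y}{y} \, ds.
$$
Expand $y$ in eigenvectors of $H$. Since $x \mapsto x^s$ is concave,
$\ip{e^{sH} y}{y} \le \varphi^s$ for $0 \le s \le 1$.
So the integrand is at most $\varphi^s \varphi^{1-s} = \varphi$.
Thus $(\log \varphi)' \le 1$, and $\varphi(\tau) \le e^\tau \varphi(0)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{core}]
Suppose first that the sequence is finite, and work in its linear span.
Put
$$
c = t/2, \qquad \theta = K \log (1 + c),
$$
so that $e^{\theta \|y_j\|^2} \le 1 + c$ for all $j$.

\smallskip
\noindent {\em Step 1. Switching one selector.}
Fix $j$ and freeze all selectors except $\delta_j$.
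Write $\E_j$ for the expectation in $\delta_j$.
Let $X_0$ and $X_1 = X_0 + y_j \otimes y_j$ be the values of $X$
for $\delta_j = 0$ and $\delta_j = 1$, and consider the non-negative
numbers
$$
f_k = \ip{e^{\theta X_k} y_j}{y_j}, \qquad
g_k = \ip{e^{-\theta X_k} y_j}{y_j}, \qquad k = 0, 1.
$$
Apply Lemma \ref{rankone} with $\tau = \theta$, first to $Z = \theta X_0$
and then to $Z = -\theta X_1$. We get
$f_1 \le (1 + c) f_0$ and $g_1 \ge g_0 / (1 + c) \ge (1 - c) g_0$.
Therefore
\begin{align*}
\E_j (\delta_j - p_j) \ip{\sinh(\theta X) y_j}{y_j}
  &=   p_j (1 - p_j) \, \frac{(f_1 - f_0) + (g_0 - g_1)}{2} \\
  &\le c \, p_j (1 - p_j) \, \frac{f_0 + g_0}{2} \\
  &\le c \, p_j \, \E_j \ip{\cosh(\theta X) y_j}{y_j}.
\end{align*}
The last line holds because $X = X_0$ with probability $1 - p_j$.
Now take full expectations and sum over $j$.
As $\ip{By}{y} = \tr \big( (y \otimes y) B \big)$ for every operator $B$,
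this gives
\begin{equation}                                   \label{key}
  \E T \le 0, \qquad \text{where} \quad
  T = \tr \big( X \sinh \theta X - c A \cosh \theta X \big).
\end{equation}

\noindent {\em Step 2. Diagonalizing $X$.}
Fix a realization of $X$. Let $(v_i)$ be an orthonormal basis of its
eigenvectors, and let $\lambda_i$ be the absolute values of the
corresponding eigenvalues.
The numbers $a_i = \ip{A v_i}{v_i}$ lie in $[0,1]$,
their sum is at most $h$, and
$$
T = \sum_i \big( \lambda_i \sinh \theta \lambda_i
                 - c a_i \cosh \theta \lambda_i \big).
$$
For $\lambda \ge 0$ and $0 \le a \le 1$ we have
\begin{equation}                                   \label{scalar}
  \lambda \sinh \theta \lambda - c a \cosh \theta \lambda
  \ge (\lambda - c)_+ \sinh \theta \lambda - c a e^{\theta c}.
\end{equation}
Indeed, for $\lambda \le c$ use $\cosh \theta \lambda \le e^{\theta c}$,
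and for $\lambda > c$ use
$a \cosh \theta \lambda \le \sinh \theta \lambda + a$.
If $\|X\| > t$ then some $\lambda_i$ exceeds $2c$.
So summing \eqref{scalar} over $i$ yields
$$
T \ge c \sinh (2 \theta c) \cdot \mathbf{1}_{\{ \|X\| > t \}}
      - c h e^{\theta c}.
$$
By \eqref{key}, the probability $P = \Prob \{ \|X\| > t \}$ satisfies
$P \sinh (2 \theta c) \le h e^{\theta c}$. Hence
$$
P e^{2 \theta c} \le 2 P \sinh (2 \theta c) + 1 \le 3 h e^{\theta c}.
$$
Thus $P \le 3 h e^{-\theta c}$, which is \eqref{bennett}.

For an infinite sequence, the series for $X$ converges in norm almost
surely, because $\E \sum_j |\delta_j - p_j| \, \|y_j\|^2 \le 2h$.
The finite case applies to its partial sums, and Fatou's lemma
carries \eqref{bennett} to the limit.
\end{proof}

\subsection{Remarks about the argument}            \label{remarks}

The dimension disappears in \eqref{scalar}. An eigenvector can make
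a negative contribution to $T$ only in proportion to its weight $a_i$,
and the total weight is at most $h$. Removing the dimension by a test
function that vanishes at zero is an idea from \cite{HKZ} and \cite{Mi}.

In \cite{MJCFT}, the quantity $\E \tr X e^{\theta X}$ is bounded through
a mean value trace inequality, in terms of a random conditional variance.
That variance is compared with a combination of $X$ and $\id$.
The resulting differential inequality for $\E \tr e^{\theta X}$ is
integrated from $\theta = 0$, where the trace equals the dimension.
Here Lemma \ref{rankone} produces the fixed operator $A$ at once,
and \eqref{scalar} replaces the integration.
D.~Huang and J.~Tropp (\cite{HT}, Section 6) also close a trace
inequality for hyperbolic functions at a single $\theta$,
starting from a Poincar\'e inequality.

The computation in Lemma \ref{rankone} is of a standard kind, and the
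lemma may well be folklore. Its integral in $\tau$ is the
Golden-Thompson inequality for a positive rank one perturbation.

\section{Approximation by Diagonal Operators}

\subsection{Result}

Let $u$ be as in Theorem \ref{main}; note that $h \ge \|u\|^2 = 1$.
For every $K > 0$ the operator \eqref{delta} satisfies
\begin{equation}                                   \label{rank}
  \E \rank \D_K = \sum_j p_j \le K h.
\end{equation}
In the expansion
$u (\D_K - \id) u^* = \sum_j (\D_K(j) - 1) \, ue_j \otimes ue_j$,
the terms with $p_j = 0$ or $p_j = 1$ vanish.
Let $J$ be the set of the remaining indices, and put
$y_j = ue_j / \sqrt{p_j}$ for $j \in J$. Then $\|y_j\|^2 = 1/K$, and
$$
u (\D_K - \id) u^* = \sum_{j \in J} (\delta_j - p_j) \, y_j \otimes y_j,
\qquad
\sum_{j \in J} p_j \, y_j \otimes y_j \le uu^*.
$$
So Theorem \ref{core} applies.
Since $\log (1 + t/2) \ge t / (2 + t) \ge t/3$ for $0 < t < 1$, it gives
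\begin{equation}                                   \label{gauss}
  \Prob \big\{ \| u (\D_K - \id) u^* \| > t \big\}
  \le 3h \exp ( - K t^2 / 6 ), \qquad 0 < t < 1.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $t$ be the right side of \eqref{appr}.
If $t \ge 1$, take $\D = 0$.
If $t < 1$, then $n > 12 h \log n > 6h$, and we take $K = n / (2h)$.
By \eqref{gauss}, the operator $\D_K$ violates \eqref{appr} with
probability at most $3h/n < 1/2$.
By \eqref{rank} and Markov's inequality, its rank exceeds $n$
with probability at most $1/2$.
Hence some realization of $\D_K$ has both required properties.
\end{proof}

\subsection{Tail probabilities}

The tail estimate is \eqref{gauss} in different notation.

\begin{proof}[\bf Proof of Proposition \ref{tail}]
Put $r = t^2 / \e^2$. We may assume that $r > 1$,
as otherwise $3 e^{-r} > 1$.
Then $\e < t < 1$, which forces $h < n$.
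For $K = n/h$ we have $K t^2 / 6 = 3 r \log n$,
so the right side of \eqref{gauss} is at most
$3 n^{1 - 3r} \le 3 n^{-2r} \le 3 e^{-r}$.
\end{proof}

\section{Suppression by Random Restrictions}       \label{suppressions}

Taking all $p_j$ equal in Theorem \ref{core}, we obtain Proposition 1.1
and Theorem 2.2 of \cite{V}, with a factor $\sqrt{\log n}$ to spare.
This sharper form is due to M.~Rudelson and R.~Vershynin
(\cite{RV}, Theorem 1.8).

\begin{theorem}
  Suppose an operator $u$ in $l_2^N$ has norm one.
  Put $M = \max_j \|ue_j\|$, and let $1 < n \le N$ be an integer.
  Form $\sigma \subset \{1, \ldots, N\}$ either by keeping each index
  independently with probability $n/N$, or by choosing uniformly among
  the subsets with $n$ elements. Then, with an absolute constant $C$,
  $$
  \E \big\| u |_{\R^\sigma} \big\|
  \le C \Big( \sqrt{\frac{n}{N}} + M \sqrt{\log n} \Big).
  $$
\end{theorem}

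\begin{proof}[\bf Proof]
Consider independent selection first. Put
$$
b = n/N + M^2 \log n, \qquad y_j = ue_j / \sqrt{b}, \qquad p_j = n/N.
$$
Then $\|A\| \le 1$, $\|y_j\|^2 \le 1 / \log n$ and
$\tr A \le n / \log n \le 2n$.
Apply Theorem \ref{core} with $K = \log n$ and $h = 2n$.
For $t \ge 4$ we have $1 + t/2 > e$, so
$$
\Prob \{ \|X\| > t \} \le 6 n^{1 - t/2} \le 6 \cdot 2^{1 - t/2}.
$$
Integration gives $\E \|X\| \le 4 + 6 / \log 2 < 13$. Therefore
$$
\E \big\| u |_{\R^\sigma} \big\|^2
  = \E \Big\| \sum_j \delta_j \, ue_j \otimes ue_j \Big\|
  = b \, \E \|A + X\| \le 14 b,
$$
which implies the claim.

Now let $\sigma$ be uniform among the subsets with $n$ elements.
We may assume that $2n \le N$, since otherwise $\|u\| = 1$ suffices.
Form $\sigma'$ by independent selection with probability $2n/N$.
By Chebyshev's inequality,
$\Prob \{ |\sigma'| < n \} \le 2n / (n+1)^2 \le 1/2$.
Conditionally on $|\sigma'| \ge n$, a uniformly chosen $n$-element
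subset of $\sigma'$ has the same distribution as $\sigma$. Hence
$\E \| u |_{\R^\sigma} \| \le 2 \, \E \| u |_{\R^{\sigma'}} \|$,
and the first part, applied with $2n$ in place of $n$, finishes the proof.
\end{proof}

\end{document}
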